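\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\J{\mathcal{J}}
\def\dd{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\title[Rigidity of phase transitions]{The conjectures of Gibbons and De Giorgi for\\ singular quasilinear bistable equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the critical points, minimizing or not, of
\[
\int_\Omega\Big(1-\sqrt{1-|\nabla u|^2}+W(u)\Big)\dd X,
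\]
for an arbitrary double well potential $W$ of class $C^1$. A critical point with uniform limits $\pm1$ in one direction is shown to be one-dimensional when $\Omega$ is a smooth cylinder, or $\Omega=\R^N$ with $N\le3$. The same holds in $\R^N$ for every $N$ if $\int_{-1}^1W^{-1/2}=+\infty$. For $N\ge4$ this condition is also necessary, among potentials that are $C^2$ between the wells and convex near them. Finally, for every $W$, local minimizers with values in $[-1,1]$ are one-dimensional if $N\le7$, and so are monotone solutions with pointwise limits $\pm1$ if $N\le8$.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$ and write $X=(x,y)\in\R\times\R^{N-1}$. A bounded solution of the Allen--Cahn equation $\Delta u=u^3-u$ in $\R^N$ such that
\begin{equation}\label{limits}
\lim_{x\to\pm\infty}u(x,y)=\pm1\quad\text{uniformly in }y
\end{equation}
is a translate of $\tanh(x/\sqrt2)$. This is Gibbons' conjecture \cite{Carbou}, proved in \cite{GG} for $N\le3$ and in \cite{BBG,BHM,Farina} in all dimensions. It involves no minimality assumption.

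We address the same question for the functional
\[
\J(u;\Omega)=\int_\Omega\big(g(\nabla u)+W(u)\big)\dd X,\qquad g(p)=1-\sqrt{1-|p|^2},
\]
where $\Omega$ is either $\R^N$ or a cylinder $\R\times\omega$ over a bounded domain $\omega$. Throughout the paper we assume
\begin{itemize}
\item[$(W_1)$] $W\in C^1(\R)$,
\item[$(W_2)$] $W(\pm1)=0$ and $W>0$ elsewhere.
\end{itemize}
The formal Euler--Lagrange equation is
\begin{equation}\label{eq}
\Div A(\nabla u)=W'(u),\qquad A(p)=\frac{p}{\sqrt{1-|p|^2}}.
\end{equation}
Its left-hand side is the mean curvature operator of Lorentz--Minkowski space \cite{BS}, which also governs Born--Infeld electrostatics. For $E\ge0$ and $|s|<1$, set
\[
P(E)=\sqrt{1-(1+E)^{-2}},\qquad q(E)=\sqrt{E(2+E)},\qquad \Phi(s)=\int_0^s\frac{\mathrm{d}t}{P(W(t))}.
\]
Let $\phi$ be the inverse of $\Phi$ on the interval $I=\Phi((-1,1))$, extended by $\pm1$ outside $I$. It is a nondecreasing $C^2$ heteroclinic solution of \eqref{eq}. The interval $I$ is unbounded exactly when
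\begin{itemize}
\item[$(W_\infty)$] $\displaystyle\int_{-1}^1W(s)^{-1/2}\dd s=+\infty$.
\end{itemize}
This holds, for instance, if $W'$ is Lipschitz continuous near one of the wells.

Bonheure, Coelho and Nys \cite[Theorem 1.1]{BCN} proved that, in a cylinder, the minimizers of $\J$ subject to \eqref{limits} are the translates of $\phi(x)$. Our aim is to remove both the minimality and the boundedness of the cross-section.

We use critical points in the sense of Szulkin \cite{Szulkin}. A \emph{competitor} for $u$ is a Lipschitz function $z$ with $|\nabla z|\le1$ that agrees with $u$ outside a bounded set. A Lipschitz function $u$ with $|\nabla u|\le1$ is a \emph{solution} in $\Omega$ if
\begin{equation}\label{VI}
\int_\Omega\big(g(\nabla z)-g(\nabla u)+W'(u)(z-u)\big)\dd X\ge0\quad\text{for every competitor }z.
\end{equation}
It is a \emph{local minimizer} if $\J(u;\{z\ne u\})\le\J(z;\{z\ne u\})$ for every competitor $z$. Since $g$ is convex, local minimizers are solutions. So are classical solutions of \eqref{eq} with $|\nabla u|<1$, under the Neumann condition if $\Omega$ is a cylinder. The gradient is not assumed to stay away from the singular value $1$.

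\begin{theorem}[Cylinders]\label{thm:cyl}
Assume $(W_1)$, $(W_2)$, and let $\omega$ be a bounded domain of class $C^2$. Every solution in $\R\times\omega$ that satisfies \eqref{limits} depends only on $x$. If $(W_\infty)$ holds, it is a translate of $\phi(x)$.
\end{theorem}

When $(W_\infty)$ fails, one can concatenate increasing and decreasing heteroclinics, so the last conclusion is lost. In the whole space, one-dimensionality itself depends on this condition.

\begin{theorem}[Gibbons' conjecture]\label{thm:gibbons}
Assume $(W_1)$ and $(W_2)$.
\begin{itemize}
\item[(i)] If $(W_\infty)$ holds, every solution in $\R^N$ that satisfies \eqref{limits} is a translate of $\phi(x)$.
\item[(ii)] If $N\le3$, every solution in $\R^N$ that satisfies \eqref{limits} depends only on $x$.
\item[(iii)] Let $N\ge4$, and let $W$ be $C^2$ in $(-1,1)$ and convex near $\pm1$. If $(W_\infty)$ fails, there is a solution in $\R^N$ that satisfies \eqref{limits} and is not one-dimensional.
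\end{itemize}
\end{theorem}

\begin{corollary}
For $W(s)=|1-s^2|^m$ with $m>1$, Gibbons' conjecture for \eqref{eq} holds in $\R^N$ if and only if $m\ge2$ or $N\le3$.
\end{corollary}

In low dimensions the uniformity in \eqref{limits} can be dropped. The next result is De Giorgi's conjecture for \eqref{eq}, in the form proved by Savin \cite{Savin} for the Laplacian.

\begin{theorem}\label{thm:savin}
Assume $(W_1)$, $(W_2)$, and let $u:\R^N\to[-1,1]$ be a nonconstant solution. Then $u(X)=\phi(a\cdot X-t)$ for some unit vector $a$ and some $t\in\R$ in each of the following cases:
\begin{itemize}
\item[(i)] $N\le7$ and $u$ is a local minimizer;
\item[(ii)] $N\le8$, $\partial_xu\ge0$, and $u(x,y)\to\pm1$ as $x\to\pm\infty$ for each $y$.
\end{itemize}
\end{theorem}

Let us compare these statements with earlier work. Gibbons' conjecture has been extended to some discontinuous nonlinearities \cite{Farina2} and to various quasilinear operators \cite{FV,EFMS}. The results we know of impose a condition, such as convexity of $W$, that gives a comparison principle near the wells. The proofs of Savin's theorem \cite{Savin,Savin2,Wang} and its extension to the $p$-Laplacian \cite{VSS} require nondegenerate wells. For wells that degenerate like a power, density estimates are proved in \cite{DFV,SZ}, and the convergence of interfaces is studied in \cite{CDL}. Our proofs also apply to $\Delta u=W'(u)$ (Remark \ref{rem:laplace}), and to our knowledge Theorems \ref{thm:gibbons} and \ref{thm:savin} are new in that case too.

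For the classical Allen--Cahn equation, the dimensions in Theorem \ref{thm:savin} are optimal \cite{dPKW,LWW}. For that equation, recent preprints remove the limit assumption in (ii) when $N=4$ \cite{CFFFS,LLWWWW}, and \cite{OpenAI} announces the same up to $N=8$. We prove neither the optimality nor this removal for \eqref{eq}. We also leave open whether Theorem \ref{thm:gibbons}(iii) holds without the extra assumptions on $W$.

The obstacle in our setting is that $W$ may have infinitely many critical points near $\pm1$, and $W'$ is only continuous. Hence a solution cannot be compared with its own translates, and the equation cannot be linearized. We compare solutions only with perturbed one-dimensional profiles. This shows that a flat interface is close to a harmonic graph (Lemma \ref{lem:harmonic}), and two choices of scale then confine it to a slab. Bending the profile along spheres and improving flatness by harmonic approximation are ideas from \cite{Savin,Savin2}; the use of parallel surfaces goes back to \cite{CC}. Unlike in \cite{Savin,Savin2}, no Harnack inequality for level sets is needed.

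Section \ref{sec:cyl} constructs the barriers and proves Theorem \ref{thm:cyl}. Section \ref{sec:flat} treats entire solutions whose interface is flat at large scales. Section \ref{sec:whole} deduces Theorem \ref{thm:gibbons}(i)--(ii) and Theorem \ref{thm:savin}. The counterexample is built in Section \ref{sec:neck}.

\section{Barriers and phase transitions in cylinders}\label{sec:cyl}

In this section $\Omega$ is $\R^N$ or a cylinder of class $C^2$ with outer normal $n$. Each statement has a mirror image, obtained by replacing $u$ with $-u$ and $W(s)$ with $W(-s)$.

\subsection{One-dimensional barriers}

\begin{lemma}\label{lem:touch}
Let $u$ be a solution, and let $\zeta\in C^2$ touch $u$ from above, locally, at $X_0\in\overline\Omega$. Assume that $|\nabla\zeta(X_0)|<1$ and that $\partial_n\zeta\ge0$ on $\partial\Omega$ near $X_0$. Then $\Div A(\nabla\zeta)\ge W'(u)$ at $X_0$.
\end{lemma}

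\begin{proof}
Suppose not. Let $n_0=n(X_0)$ if $X_0\in\partial\Omega$ and $n_0=0$ otherwise, and set
\[
\tilde\zeta=\zeta+\delta\Big(|X-X_0|^2+\frac r2\,n_0\cdot(X-X_0)-\frac{r^2}4\Big).
\]
For small $\delta,r>0$ we have $|\nabla\tilde\zeta|<1$ and $\Div A(\nabla\tilde\zeta)<W'(u)$ in $\overline\Omega\cap\overline B_r(X_0)$. Also $\partial_n\tilde\zeta\ge0$ on $\partial\Omega\cap B_r(X_0)$, because $|n\cdot(X-X_0)|\le Cr^2$ there. The function $w=(u-\tilde\zeta)^+$ is positive at $X_0$ and vanishes near $\partial B_r(X_0)$; extend it by zero. By \eqref{VI} with $z=u-w$ and the convexity of $g$,
\[
0\le-\int_\Omega\big(A(\nabla\tilde\zeta)\cdot\nabla w+W'(u)w\big)\le\int_\Omega\big(\Div A(\nabla\tilde\zeta)-W'(u)\big)w<0.\qedhere
\]
\end{proof}

Given a $C^1$ function $G$, put $E=W+G$. On an interval where $E>0$, let $V$ be a primitive of $1/P(E)$ and let $\psi=V^{-1}$. Then $\psi'=P(E(\psi))$ and $\psi''=E'(\psi)(1+E(\psi))^{-3}$. At a point where $\nu=\nabla\zeta$ is a unit vector and $\psi(\zeta)=s$, this gives
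\begin{equation}\label{identity}
\Div A\big(\nabla(\psi\circ\zeta)\big)-W'(s)=G'(s)+q(E(s))\Big(\tr_{\nu^\perp}D^2\zeta+(1+E(s))^2\partial_{\nu\nu}\zeta\Big).
\end{equation}
We mostly use functions $G$ such that, for some $s_*<m$,
\begin{equation}\label{turning}
E>0\ \text{ on }(s_*,m],\qquad E(s_*)=0,\qquad G'(s_*)<0.
\end{equation}
We then define $V(s_*)$ as a limit and set $V=-\infty$ below $s_*$. If $u\le m$ is continuous, then $V(u)$ is upper semicontinuous and bounded above.

\begin{lemma}\label{lem:profile}
Assume \eqref{turning} and let $u\le m$ be a solution. Suppose that $V(u)-\zeta$ has a finite local maximum at $X_0\in\overline\Omega$, where $\zeta\in C^2$, $\nu=\nabla\zeta(X_0)$ is a unit vector and $\partial_{\nu\nu}\zeta(X_0)=0$. If $\Omega$ is a cylinder, suppose that $\zeta=x$. Then, with $s=u(X_0)$,
\[
G'(s)+q(E(s))\Delta\zeta(X_0)\ge0.
\]
\end{lemma}

\begin{proof}
If $V(s_*)$ is finite, extend $\psi$ by even reflection across $V(s_*)$. The extension is $C^2$, it is at least $s_*$, and \eqref{identity} still holds for $s=s_*$. If $c$ is the value of the maximum, $\psi(\zeta+c)$ touches $u$ from above at $X_0$. Apply Lemma \ref{lem:touch} and \eqref{identity}.
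\end{proof}

The next profiles tolerate a large curvature near the wells, at the price of a small defect between them.

\begin{lemma}\label{lem:V}
For each $\eta\in(0,1)$ there is $s_\eta\in(\frac12,1)$ with the following property. For all large $\Lambda$ there is a function $G$ satisfying \eqref{turning} with $m=1$ and $s_*\in(-1,-s_\eta)$ such that, with $V(0)=0$,
\begin{itemize}
\item[(a)] $G'\le\frac\eta\Lambda q(E)$ on $[s_*,1]$, and $G'<-\frac{4N}\Lambda q(E)$ on $[s_*,-s_\eta]\cup[s_\eta,1]$;
\item[(b)] $|V|\le C\sqrt\Lambda$ on $[s_*,1]$, with $C$ independent of $\Lambda$;
\item[(c)] $V\le\Phi$ on $(-1,1)$, and $V=\Phi+O(1/\Lambda)$ locally uniformly in $(-1,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q_0=\min_{[-1/2,1/2]}q(W/2)$ and $q_1=q(1+\max_{[-1,1]}W)$. If $s_\eta$ is close enough to $1$, there is an odd $C^1$ function $G_0$, positive on $(0,1]$, such that
\[
G_0'\le\eta q_0/2\ \text{ on }[0,\tfrac12],\qquad G_0'\le0\ \text{ on }[\tfrac12,1],\qquad G_0'<-4Nq_1\ \text{ on }[s_\eta,1].
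\]
Take $G=tG_0/\Lambda$ with $t\in[1,2]$. Since $E(-1)<0$, the function $E$ has a largest zero $s_*>-1$ in $[-1,1]$, and $s_*\to-1$ as $\Lambda\to\infty$. For large $\Lambda$, (a) follows from the choice of $G_0$. Property (c) holds because $G(s)$ has the sign of $s$ and is $O(1/\Lambda)$.

On $[-\frac12,1]$ we have $E\ge c/\Lambda$. For $s\in[-1,-\frac12]$ we have $\partial_tE\le-c/\Lambda$, and hence $\int_1^2E^{-1/2}\mathbf 1_{\{E>0\}}\dd t\le C\sqrt\Lambda$. By Fubini's theorem, we can choose $t$ so that $\int_{s_*}^1E^{-1/2}\dd s\le C\sqrt\Lambda$. This gives (b).
\end{proof}

By (c) and the monotonicity of $V$, for $s\in[-1,1]$ and $t\in\R$,
\begin{equation}\label{Vlimit}
V(s)\le t\ \text{ for all large }\Lambda\quad\Longrightarrow\quad s\le\phi(t).
\end{equation}

Although $W'$ is not Lipschitz continuous, a strong comparison principle holds where $\phi'>0$.

\begin{lemma}\label{lem:strong}
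Let $I'\subset I$ be an open interval and $D=\{X\in\overline\Omega\mid x\in I'\}$. If a solution satisfies $u\le\phi(x)$ in $D$, with equality at one point, then $u=\phi(x)$ in $D$.
\end{lemma}

\begin{proof}
Suppose not. As in Hopf's lemma, there is a closed ball $\overline B_r(Z)\subset D$ that meets the contact set at a single point $X_0\in\partial B_r(Z)$. We take the ball inside $\Omega$ if the contact set meets $\Omega$, and tangent to $\partial\Omega$ at $X_0$ otherwise. Let $b=e^{-\alpha|X-Z|^2}-e^{-\alpha r^2}$. Fix $\delta<r/2$ so small that $U=\overline\Omega\cap\overline B_\delta(X_0)$ lies in $D$, $|u|<1$ in $U$, and $\partial_nb<0$ on $U\cap\partial\Omega$.

For small $\eps>0$, the function $\Phi(u)-x+\eps b$ vanishes at $X_0$ and is negative on $U\cap\partial B_\delta(X_0)$. Its maximum $c$ over $U$ is thus attained at some $X_1\in B_\delta(X_0)$. There $\zeta=\phi(x-\eps b+c)$ touches $u$ from above, and $\partial_n\zeta\ge0$. Subtracting the equation of $\phi$, we get at $X_1$
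\[
\Div A(\nabla\zeta)-W'(\zeta)\le-\eps P(W(u))\,DA(\nabla\zeta):D^2b+C\eps|\nabla b|,
\]
with $C$ independent of $\alpha$ once $\eps|\nabla b|$ is small. The right-hand side is negative if we first take $\alpha$ large and then $\eps$ small. This contradicts Lemma \ref{lem:touch}.
\end{proof}

\begin{lemma}\label{lem:range}
A solution that satisfies \eqref{limits} takes values in $[-1,1]$.
\end{lemma}

\begin{proof}
The solution is bounded because $|\partial_xu|\le1$. Suppose that $m=\sup u>1$. For small $\eps>0$, the function $G(s)=-\eps s$ satisfies \eqref{turning} with $s_*>1$, and $\{u\ge s_*\}$ lies in a slab $\{|x|\le C\}$. In a cylinder, apply Lemma \ref{lem:profile} at a maximum point of $V(u)-x$ to get $-\eps\ge0$. In $\R^N$, apply it at a maximum point $X_0$ of $V(u)-|X-Z|$ to get $\eps\le C/|X_0-Z|$, which is false if $Z$ is far from the slab. The lower bound is symmetric.
\end{proof}

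\subsection{One-dimensionality in cylinders}

\begin{proof}[Proof of Theorem \ref{thm:cyl}]
By Lemma \ref{lem:range}, $|u|\le1$. Let $x_0\in[-\infty,+\infty)$ be such that $u\to-1$ uniformly as $x\downarrow x_0$ and $u\not\equiv-1$ in $\{x>x_0\}$. We claim that, for some $t\in\R$,
\begin{equation}\label{layer}
t+I\subset(x_0,+\infty)\qquad\text{and}\qquad u=\phi(x-t)\ \text{ for }x_0<x<t+\sup I.
\end{equation}
Take $V$ from Lemma \ref{lem:V} with $\eta=\frac12$. For large $\Lambda$, the function $V(u)-x$ attains a finite maximum in $\overline\Omega\cap\{x>x_0\}$. By Lemma \ref{lem:profile}, $G'(u)\ge0$ at a maximum point. That point therefore belongs to the compact set $K=\{x>x_0,\ |u|\le s_\eta\}$, and
\[
V(u)-x\le\max_K\big(\Phi(u)-x\big)=:-t\qquad\text{in }\{x>x_0\}.
\]
By \eqref{Vlimit}, $u\le\phi(x-t)$ for $x>x_0$, with equality at a point of $K$. Lemma \ref{lem:strong} gives equality for all $x\in(t+I)\cap(x_0,+\infty)$. Since $u\to-1$ as $x\downarrow x_0$, the claim follows.

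Start with $x_0=-\infty$. If $\sup I=+\infty$, we are done. Otherwise $u=1$ at $x_1=t+\sup I$. Then either $u\equiv1$ for $x>x_1$, or the mirror image of \eqref{layer} shows that $u$ continues with a complete decreasing heteroclinic. The latter contradicts \eqref{limits} if $\inf I=-\infty$. This proves the theorem under $(W_\infty)$.

If $I$ is bounded, repeat the argument. The successive transitions occupy disjoint intervals of length $|I|$, each containing a zero of $u$. By \eqref{limits} the process stops, so $u$ depends only on $x$.
\end{proof}

\section{Entire solutions with flat interfaces}\label{sec:flat}

In this section $u:\R^N\to[-1,1]$ is a solution. We set $p_1=P(1+\max_{[-1,1]}W)<1$.

\subsection{An a priori bound on the gradient}

We first prove the analogue of Modica's estimate \cite{Modica,CGS}. The two-point method is that of Andrews and Xiong \cite{AX}.

\begin{proposition}\label{prop:modica}
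We have $|\nabla u|\le P(W(u))$ almost everywhere in $\R^N$.
\end{proposition}

\begin{proof}
For small $\eps>0$, the solution of $G'(s)=-\eps^2s\,q(W(s)+G(s))$ with $G(0)=\eps$ satisfies $\eps/2\le G\le\eps$ on $[-2,2]$. Let $V$ be the associated function. It suffices to show that the bounded function $v=V(u)$ is $1$-Lipschitz, and then to let $\eps\to0$.

Suppose that $v(X)-v(Y)-|X-Y|$ has a positive supremum. Along a maximizing sequence, $|X-Y|$ is bounded. The conclusion of Lemma \ref{lem:touch} is stable under locally uniform limits. Replacing $u$ by a limit of translates, we may thus assume that the supremum is attained at $(X,Y)$. Then $u(X)>u(Y)$.

Let $\nu=(X-Y)/|X-Y|$, and let $H$ be the Hessian of $|X-Y|$ in $\R^{2N}$ at this point. By the theorem on sums \cite[Theorem 3.2]{CIL}, there are symmetric matrices $M_1,M_2$ such that $(\nu,M_1)$ is a limit of second order superjets of $v$ at points tending to $X$, $(\nu,M_2)$ is a limit of subjets at points tending to $Y$, and $\operatorname{diag}(M_1,-M_2)\le H+H^2$. The matrix $H$ annihilates $(\nu,0)$, $(0,\nu)$ and all vectors $(\xi,\xi)$. Hence $M_1\le M_2$ and $M_1\nu\cdot\nu\le0\le M_2\nu\cdot\nu$. Lemma \ref{lem:touch}, its mirror image and \eqref{identity} give
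\[
\eps^2u(X)\le\tr_{\nu^\perp}M_1\le\tr_{\nu^\perp}M_2\le\eps^2u(Y),
\]
a contradiction.
\end{proof}

Since $|\nabla u|\le p_1$, \eqref{VI} shows that $u$ is a weak solution of \eqref{eq}, and the equation is uniformly elliptic. By standard regularity theory \cite{LU}, $u\in W^{2,2}_{\rm loc}$ and $\|u\|_{C^{1,\alpha}(\R^N)}\le C$, where $\alpha$ and $C$ depend only on $N$ and $W$. In particular, these solutions form a compact subset of $C^1_{\rm loc}$.

Let $e=g(\nabla u)+W(u)$ and $\gamma=(1-|\nabla u|^2)^{-1/2}$. The stress-energy tensor $T=e\,\mathrm{Id}-\gamma\nabla u\otimes\nabla u$ is divergence free. Its eigenvalues are $e$, repeated $N-1$ times, and $1+W(u)-\gamma$, which is nonnegative by Proposition \ref{prop:modica}. Thus
\begin{equation}\label{T}
0\le T\le e\,\mathrm{Id},\qquad T_{11}=\big(1+W(u)-\gamma\big)+\gamma|\nabla_yu|^2\ge|\nabla_yu|^2.
\end{equation}
The divergence theorem gives $(N-1)\int_{B_R}e\le\int_{B_R}\tr T\le R\int_{\partial B_R}e$. As in \cite{Modica2}, it follows that
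\begin{equation}\label{monotonicity}
R\mapsto R^{1-N}\J(u;B_R(Z))\quad\text{is nondecreasing for every }Z.
\end{equation}

\subsection{Comparison with harmonic functions}

Fix $s\in(0,1)$ and let $K=\{|u|\le s\}$. We say that $u$ is \emph{$\eps$-flat in $B_R(Z)$ in the direction $a$}, where $|a|=1$, if
\[
\pm u(X)>s\quad\text{whenever }X\in\overline B_R(Z)\text{ and }\pm a\cdot(X-Z)>\eps R.
\]
Let $\eps(R)\in[0,1]$ be the least $\eps$ such that, for each $Z\in K$, the function $u$ is $\eps$-flat in $B_R(Z)$ in some direction $a(Z,R)$.

\begin{definition}
A nonconstant solution $u$ is \emph{asymptotically flat} if $\eps(R)\to0$ as $R\to\infty$, for every $s\in(0,1)$.
\end{definition}

In this case each set $\{|u|\le s\}$ lies within a bounded distance of the nonempty set $\{u=0\}$. If $Z,Z'\in K$ and $B_r(Z')\subset B_R(Z)$, the directions $a=a(Z,R)$ and $a'=a(Z',r)$ satisfy
\begin{equation}\label{tilt}
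|a'-a|\le2\eps(r)+4\eps(R)R/r.
\end{equation}
Otherwise we would have both $u>s$ and $u<-s$ at the point $Z'+r(a'-a)/|a'-a|$.

For the rest of the section, $u$ is asymptotically flat, $\eta\in(0,1)$, $s=s_\eta$, and $V$ is given by Lemma \ref{lem:V}. Constants $C$ may depend on $u$ and $\eta$. The next lemma disposes of the regions where $u$ is close to a well.

\begin{lemma}\label{lem:core}
Let $\Lambda$ be large enough. If $u(Z)<0$ and $\dist(Z,K)\ge\frac34\Lambda$, then
\[
f(Z)=\max_{X\in\R^N}\big(V(u(X))-|X-Z|\big)
\]
is attained only at points of $K$.
\end{lemma}

\begin{proof}
The function $f$ is finite and $1$-Lipschitz. Suppose that $f(Z)\le-\Lambda/3$, and let $X$ be a maximum point. Lemma \ref{lem:V}(b) gives $|X-Z|\ge\Lambda/4$. Lemma \ref{lem:profile} then gives $G'\ge-4Nq(E)/\Lambda$ at $u(X)$. Hence $X\in K$ and $f(Z)\le C-\dist(Z,K)$. It follows that $\{f\le-\Lambda/3\}$ is relatively open and closed in
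\[
\mathcal O=\{Z\mid u(Z)<0,\ \dist(Z,K)\ge\Lambda/2\}.
\]
It contains every $Z\in\mathcal O$ far enough from $K$, because then $u<s_*$ in $B_\Lambda(Z)$. It remains to join the given point $Z$, within $\mathcal O$, to points arbitrarily far from $K$.

Let $d=\dist(Z,K)=|Z-Y|$ with $Y\in K$, and let $a=a(Y,4d)$. For large $\Lambda$ we have $\eps(4d)\le\frac1{24}$. Since $u<0$ in $B_d(Z)$, flatness gives $a\cdot(Z-Y)\le-\frac56d$, while $a\cdot(X-Y)\ge-\frac16d$ on $K\cap B_{4d}(Y)$. Therefore $\dist(Z-ta,K)\ge\frac23d+t$ for $0\le t\le d$. This segment lies in $\mathcal O$ and ends at distance at least $\frac53d$ from $K$. Iterating gives the required path.
\end{proof}

On $K$ we define $\tau(X)=x-\Phi(u(X))$, so that $u=\phi(x-\tau)$ and $|\tau-x|\le C$. Balls of $\R^{N-1}$ centered at the origin are denoted by $B'_R$.

\begin{lemma}\label{lem:harmonic}
There are $\eps_0\in(0,\frac1{100})$ and $R_0$ with the following property. Let $R_0\le R\le\Lambda$, and choose Euclidean coordinates in which $u$ is $\eps_0$-flat in $B_{5\Lambda}(0)$ in the direction $e_1$. Set $K'=K\cap\overline B_{5\Lambda}$ and
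\[
\underline\tau(\xi)=\min_{X\in K'}\Big(\tau(X)+\frac{|y-\xi|^2}{3\Lambda}\Big),\qquad
\overline\tau(\xi)=\max_{X\in K'}\Big(\tau(X)-\frac{|y-\xi|^2}{3\Lambda}\Big).
\]
Let $\underline h$, $\overline h$ be the harmonic functions in $B'_R$ with boundary values $\underline\tau$, $\overline\tau$. Then
\[
\underline h(y)-\frac{2\eta R^2}\Lambda\le\tau(X)\le\overline h(y)+\frac{2\eta R^2}\Lambda\qquad\text{for all }X=(x,y)\in K'\text{ with }|y|\le R.
\]
\end{lemma}

\begin{proof}
We prove the lower bound. The upper bound follows by considering $-u(-x,y)$. For $X\in K$ put $\rho_X=\Lambda+V(u(X))$, and for $|\xi|\le R$ let
\[
k(\xi)=\min\Big\{x+\Lambda-\sqrt{\rho_X^2-|y-\xi|^2}\ \Big|\ X\in K',\ |y-\xi|\le\rho_X\Big\}.
\]
Thus $k-\Lambda$ is the lower envelope of the balls $\overline B_{\rho_X}(X)$, and it is lower semicontinuous. By Lemma \ref{lem:V}(c), the quantity being minimized is at least $\tau(X)+|y-\xi|^2/(3\Lambda)$, and
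\begin{equation}\label{k}
k\ge\underline\tau,\qquad k(y)\le\tau(X)+C/\Lambda\quad\text{for }X\in K',\ |y|\le R.
\end{equation}
By flatness, $K'\subset\{|x|\le5\eps_0\Lambda\}$ and $K'$ meets each line $\R\times\{\xi\}$ with $|\xi|\le R$. Hence $|k|\le6\eps_0\Lambda$, and a point $X$ that realizes $k(\xi)$ satisfies $|y-\xi|\le6\sqrt{\eps_0}\Lambda$.

By \eqref{k}, if $\eta R_0^2\ge C$ it suffices to prove that
\[
k(\xi)\ge\chi(\xi):=\underline h(\xi)+\frac\eta\Lambda\big(|\xi|^2-R^2\big).
\]
This holds on $\partial B'_R$. Suppose that $k-\chi$ has a negative minimum $t$ at $\xi_0\in B'_R$, and let $X_0\in K'$ realize $k(\xi_0)$. For $\xi$ near $\xi_0$ set $Z(\xi)=(\chi(\xi)+t-\Lambda,\xi)$. These points lie in $B_{2\Lambda}$, and their first coordinate is within $7\eps_0\Lambda$ of $-\Lambda$. So Lemma \ref{lem:core} applies to them. By the definition of $k$, they belong to none of the open balls $B_{\rho_X}(X)$, $X\in K$. Therefore
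\begin{equation}\label{spheres}
V(u(X))\le|X-Z(\xi)|-\Lambda\qquad\text{for all }X\in\R^N,
\end{equation}
with equality for $X=X_0$ and $\xi=\xi_0$.

The hypersurface $\Sigma=\{Z(\xi)\}$ touches the sphere $\partial B_{\rho_{X_0}}(X_0)$ from below at $Z(\xi_0)$. Its upward unit normal $\nu$ at that point is thus directed towards $X_0$, and
\begin{equation}\label{chi}
|\nabla\chi(\xi_0)|\le C\sqrt{\eps_0},\qquad D^2\chi(\xi_0)\le\frac2\Lambda\,\mathrm{Id}.
\end{equation}
Near $X_0$, the relation $X=Z(\xi)+(\Lambda+\zeta)\nu$ defines smooth functions $\xi(X)$ and $\zeta(X)$. We have $\partial_\nu\zeta\equiv1$ and $\nabla\zeta(X_0)=\nu$, and the level sets of $\zeta$ are translates of $\Sigma$. By \eqref{spheres}, $V(u)-\zeta$ has a local maximum at $X_0$. Lemmas \ref{lem:profile} and \ref{lem:V}(a) yield
\[
\Div\frac{\nabla\chi}{\sqrt{1+|\nabla\chi|^2}}(\xi_0)=-\Delta\zeta(X_0)\le\frac\eta\Lambda.
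\]
With \eqref{chi}, this gives $\Delta\chi(\xi_0)\le(\eta+C\eps_0)/\Lambda$. But $\Delta\chi=2(N-1)\eta/\Lambda$, a contradiction if $\eps_0$ is small.
\end{proof}

\subsection{Confinement between two heteroclinics}

\begin{proposition}\label{prop:flat}
Let $u$ be asymptotically flat. After a rotation, there are $t_0\le t_1$ such that
\begin{equation}\label{trap}
\phi(x-t_1)\le u\le\phi(x-t_0)\qquad\text{in }\R^N.
\end{equation}
Moreover, a sequence of translates $u(x,y+y_k)$ converges in $C^1_{\rm loc}$ to a solution that equals $\phi(x-t_i)$ for $x\in t_i+I$, both for $i=0$ and for $i=1$. In particular, either $t_0=t_1$, or $I$ is bounded and the intervals $t_0+I$ and $t_1+I$ are disjoint.
\end{proposition}

\begin{proof}
We use a large constant $L$ and small constants $\lambda$ and $\eta$. They are chosen in this order and depend only on $N$.

\medskip
\noindent\textbf{Step 1. Decay of the flatness.} We show that $\eps(R)\le CR^{-1/2}$. Suppose not. Given $R_1$, choose $R$ at which $r\mapsto\eps(r)\min(r,R_1)^{1/2}$ is at least half of its supremum, and write $\eps=\eps(R)$. Then
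\begin{equation}\label{scale}
\eps(r)\le2\eps\max(1,R/r)^{1/2}\qquad\text{for all }r>0.
\end{equation}
As $R_1\to\infty$ we have $\eps R^{1/2}\to\infty$. Hence $R\to\infty$, $\eps\to0$ and $\eps R\to\infty$.

Place the origin at an arbitrary point of $K$, and take $e_1=a(0,2LR)$. Let $X\in K\cap B_{2LR}$. Using \eqref{tilt} and \eqref{scale}, compare $e_1$ and $a(X,2LR)$ with $a(0,4LR)$, and then pass from $2LR$ to any radius $r$ by steps of ratio at most $2$. We find, with $C_L$ depending only on $L$, that
\begin{equation}\label{allscales}
u\text{ is }C_L\eps\big((R/r)^{1/2}+(r/R)^{1/2}\big)\text{-flat in }B_r(X)\text{ in the direction }e_1.
\end{equation}
Set $\Lambda=\lambda R/\eps$. By \eqref{allscales}, $u$ is $O(\sqrt\eps)$-flat in $B_{5\Lambda}$. So Lemma \ref{lem:harmonic} applies on $B'_{LR}$ when $R_1$ is large.

Given $|\xi|=LR$, pick $X=(x,\xi)\in K$ with $|x|\le4L\eps R$. For $X'=(x',y')\in K'$ write $|X-X'|=tR$. By \eqref{allscales}, $|x-x'|\le C_L\eps R(t^{1/2}+t^{3/2})$. Also $|x-x'|\le\Lambda$, so $|y'-\xi|^2\ge t^2R^2-\Lambda|x-x'|$. Thus
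\[
|x-x'|-\frac{|y'-\xi|^2}{3\Lambda}\le\eps R\Big(2C_L(t^{1/2}+t^{3/2})-\frac{t^2}{3\lambda}\Big)\le\frac{\eps R}{100}
\]
if $\lambda$ is small in terms of $L$. Since $|\tau-x|\le C$ and $\eps R$ is large, both $\underline\tau(\xi)$ and $\overline\tau(\xi)$ are within $\eps R/50$ of $x$. It follows that $|\overline h-\underline h|\le\eps R/25$ and $|\underline h|\le5L\eps R$ in $B'_{LR}$.

Let $l$ be the affine Taylor polynomial of $\underline h$ at $0$. Interior estimates give $|\underline h-l|\le C_N\eps R/L\le\eps R/25$ in $B'_R$ if $L$ is large. The error term in Lemma \ref{lem:harmonic} is $2\eta L^2\eps R/\lambda$, which is at most $\eps R/25$ if $\eta$ is small. Altogether, $|x-l(y)|\le4\eps R/25$ on $K'\cap\{|y|\le R\}$. Since $0\in K$, we get
\[
|x-\nabla l\cdot y|<\eps R/2\qquad\text{on }K'\cap\{|y|\le R\}.
\]
Moreover $\pm u(\pm R,y)>s$ for $|y|\le R$. By continuity along lines parallel to $e_1$, $u$ is $\frac\eps2$-flat in $B_R(0)$ in the direction of $(1,-\nabla l)$. The origin was arbitrary in $K$, so $\eps(R)\le\eps/2$, a contradiction.

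\medskip
\noindent\textbf{Step 2. The oscillation of $\tau$ is reached at a bounded distance.} By Step 1 and \eqref{tilt}, $a(Z,R)$ converges as $R\to\infty$, at the uniform rate $CR^{-1/2}$, to a vector independent of $Z\in K$. Rotate so that this vector is $e_1$. Then $u$ is $CR^{-1/2}$-flat in the direction $e_1$ in every ball $B_R(Z)$ with $Z\in K$. Hence $|x-x'|\le C|X-X'|^{1/2}$ on $K$, and the nondecreasing function
\[
\mu(r)=\sup\big\{\tau(X)-\tau(X')\mid X,X'\in K,\ |y-y'|\le r\big\}
\]
satisfies $0\le\mu(r)\le C(1+r)^{1/2}$. We claim that $\mu$ is eventually constant.

Let $\delta_j=\mu(2^{j+1})-\mu(2^j)$, so that $2^{-3j/4}\delta_j\to0$. If the claim fails, there are arbitrarily large $j$ such that $\delta_j>0$ and $\delta_i\le2^{3(i-j)/4}\delta_j$ for all $i\ge j$. With $R=2^j$ and $\delta=\delta_j$, summation gives
\begin{equation}\label{increments}
\mu(r)\le\mu(R)+3\delta(r/R)^{3/4}\qquad\text{for }r\ge R.
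\end{equation}
Set $\Lambda=R^2/(18\delta)\ge cR^{3/2}$. Take $X,X'\in K$ with $|y-y'|\le2R$, and move the origin to $X'$; this changes $\tau$ by a constant. For large $j$, Lemma \ref{lem:harmonic} applies on $B'_{LR}$. For $\xi,\xi'\in\partial B'_{LR}$, the definitions give
\[
\overline\tau(\xi)-\underline\tau(\xi')\le\sup_{t\ge0}\Big(\mu(|\xi-\xi'|+t)-\frac{t^2}{6\Lambda}\Big),\qquad\text{where }\ \frac{t^2}{6\Lambda}=3\delta\Big(\frac tR\Big)^2.
\]
By \eqref{increments}, the supremum is at most $\mu(R)$ if $\xi=\xi'$, and at most $\mu(R)+9L^{3/4}\delta$ in general.

Let $\pi_y$ be the harmonic measure of $B'_{LR}$ seen from $y$. Since $|y|\le2R$, Poisson's formula gives $\pi_y=(1-\theta)\pi_0+\theta\pi'$, where $\theta=C_N/L$ and $\pi'$ is a probability measure. Therefore
\begin{align*}
\overline h(y)-\underline h(0)&=(1-\theta)\int(\overline\tau-\underline\tau)\dd\pi_0+\theta\iint\big(\overline\tau(\xi)-\underline\tau(\xi')\big)\dd\pi'(\xi)\dd\pi_0(\xi')\\
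&\le\mu(R)+9C_NL^{-1/4}\delta.
\end{align*}
Apply Lemma \ref{lem:harmonic} at $X$ and $X'$, and take the supremum over these points. We obtain
\[
\delta=\mu(2R)-\mu(R)\le\big(9C_NL^{-1/4}+72\eta L^2\big)\delta.
\]
This is false for $L$ large and $\eta$ small, which proves the claim.

\medskip
\noindent\textbf{Step 3. Conclusion.} By Step 2, $t_0=\inf_K\tau$ and $t_1=\sup_K\tau$ are finite. So $K$ lies in a slab, and $u<0$ below it. Fix $X\in\R^N$. For large $\Lambda$, Lemma \ref{lem:core} applies to $Z=X-\Lambda e_1$ and gives $X'\in K$ such that
\[
V(u(X))-\Lambda\le V(u(X'))-|X'-Z|\le\Phi(u(X'))-(x'-x+\Lambda)\le x-t_0-\Lambda.
\]
By \eqref{Vlimit}, $u\le\phi(x-t_0)$. The other half of \eqref{trap} is symmetric.

By Step 2 again, there are $X_k,X_k'\in K$ with $|y_k-y_k'|$ bounded, $\tau(X_k)\to t_1$ and $\tau(X_k')\to t_0$. A subsequence of $u(x,y+y_k)$ converges to a solution that satisfies \eqref{trap} and touches each of the two bounds at a value in $[-s,s]$. Lemma \ref{lem:strong} and its mirror image give the stated equalities. The last assertion follows because $\phi$ is injective on $I$.
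\end{proof}

\section{One-dimensionality in the whole space}\label{sec:whole}

\subsection{Solutions with uniform limits}

\begin{proof}[Proof of Theorem \ref{thm:gibbons}, parts (i) and (ii)]
By Lemma \ref{lem:range} and \eqref{limits}, $|u|\le1$ and $u$ is asymptotically flat. Proposition \ref{prop:flat} applies, and \eqref{limits} forces the direction in \eqref{trap} to be $e_1$. Under $(W_\infty)$ we get $t_0=t_1$, which proves (i).

If $(W_\infty)$ fails, \eqref{trap} shows that the tensor $T$ vanishes outside a slab $\{|x|\le C\}$. By \eqref{T}, $|Te_1|^2\le CT_{11}$. Test $\Div(Te_1)=0$ with $x\vartheta(y)^2$, where $\vartheta\in C_c^\infty(\R^{N-1})$. The Cauchy--Schwarz inequality gives
\[
\int_{\R^N}T_{11}\vartheta^2\dd X\le C\int_{\R^{N-1}}|\nabla\vartheta|^2\dd y.
\]
If $N-1\le2$, the right-hand side can be made arbitrarily small with $\vartheta=1$ on any given ball. Hence $T_{11}=0$, and $\nabla_yu=0$ by \eqref{T}.
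\end{proof}

\subsection{Local minimizers and monotone solutions}

For smooth potentials and strictly monotone solutions, results like the next one are due to Alberti, Ambrosio and Cabr\'e \cite{AAC}.

\begin{lemma}\label{lem:minimal}
A solution in $\R^N$ with $\partial_xu\ge0$ and with pointwise limits $\pm1$ as $x\to\pm\infty$ is a local minimizer.
\end{lemma}

\begin{proof}
Let $z$ be a competitor that equals $u$ outside a ball $B$, and write $\J=\J(\,\cdot\,;B)$. We use twice the identity $\J(\max(v,w))+\J(\min(v,w))=\J(v)+\J(w)$. For $t\ge0$, put $u_t=u(x+t,y)$ and $j(t)=\J(\max(z,u_t))-\J(u_t)$. If $t<t'$, then $w=\min(\max(z,u_t),u_{t'})$ is a competitor for $u_t$, and $0\le w-u_t\le t'-t$. By \eqref{VI},
\[
j(t)-j(t')=\J(w)-\J(u_t)\ge\int_B\big(W(w)-W(u_t)-W'(u_t)(w-u_t)\big)\ge-o(t'-t),
\]
uniformly in $t$. Summing over fine partitions shows that $j$ is nonincreasing. Since $u_t\to1$ in $C^1_{\rm loc}$, we have $\liminf_{t\to\infty}j(t)\ge0$. Thus $\J(\max(z,u))\ge\J(u)$. Likewise $\J(\min(z,u))\ge\J(u)$, and adding gives $\J(z)\ge\J(u)$.
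\end{proof}

We recall three classical facts about a set $F\subset\R^N$ that locally minimizes perimeter and has nonempty boundary; see \cite{Simons,Giusti}. If $N\le7$, then $F$ is a half-space. If $N=8$, the singular points of $\partial F$ are isolated. In every dimension, a sequence of blow-downs of $F$ converges to a minimizing cone, and $F$ is a half-space if this cone is one.

The next proof is the usual passage to the perimeter \cite{Modica3}, adapted to the gradient constraint. The monotonicity formula takes the place of density estimates.

\begin{lemma}\label{lem:blowdown}
A nonconstant local minimizer $u:\R^N\to[-1,1]$ is asymptotically flat if $N\le7$, or if $N=8$ and $\partial_xu\ge0$.
\end{lemma}

\begin{proof}
Fix $s\in(0,1)$, points $Z_k$ with $|u(Z_k)|\le s$, and radii $R_k\to\infty$. Put $u_k=u(Z_k+\cdot)$. It suffices to show that a subsequence of $u_k(R_kX)$ converges to $\operatorname{sign}(a\cdot X)$, locally uniformly in $\{a\cdot X\ne0\}$, for some unit vector $a$.

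\medskip
\noindent\textbf{Step 1. Compactness.} The competitor $\max(u_k,\min(1,R-1-|X|))$ gives $\J(u_k;B_R)\le CR^{N-1}$ for $R\ge2$. Along a subsequence, the measures $D\mapsto R_k^{1-N}\J(u_k;R_kD)$ thus converge weakly to a measure $\mathfrak m$. By the Cauchy--Schwarz inequality, $g(p)+W\ge q(W)|p|$. Let $\sigma=\int_{-1}^1q(W)$. Compactness and lower semicontinuity in $BV$, applied to $\int_{-1}^{u_k(R_kX)}q(W)$, give a further subsequence and a set $F$ such that
\[
u_k(R_k\,\cdot)\to2\cdot\mathbf 1_F-1\ \text{ in }L^1_{\rm loc},\qquad\mathfrak m\ge\sigma\Per(F;\cdot).
\]

\noindent\textbf{Step 2. Minimality of $F$.} Let $F'$ have locally finite perimeter, with $F'\triangle F\Subset B_r$. Take $r'>r$ with $\Per(F';\partial B_{r'})=0$. For $\delta\in(0,1)$, consider the profile $\psi$ associated with $E=W+\delta$, truncated at $\pm1$. Its transition has finite length, its slope is at most $p_1$, and its energy is at most $\int_{-1}^1q(W+\delta)$. Approximate $F'$ in measure and perimeter by smooth sets, dilate these by $R_k$, and compose their signed distance functions with $\psi$. A diagonal argument gives functions $z_k$ with $|z_k|\le1$, $|\nabla z_k|\le p_1$ and
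\[
z_k(R_k\,\cdot)\to2\cdot\mathbf 1_{F'}-1\ \text{ in }L^1(B_{r'}),\qquad\limsup R_k^{1-N}\J(z_k;B_{r'R_k})\le\sigma\Per(F';B_{r'}).
\]

On an annulus $S$ of width $2/(1-p_1)$, interpolate linearly in the radius from $z_k$ inside to $u_k$ outside. By Proposition \ref{prop:modica}, the result is a competitor. Since $\frac12|p|^2\le g(p)\le|p|^2$, its energy in $S$ is at most
\[
C\Big(\J(u_k;S)+\J(z_k;S)+\int_S|u_k-z_k|\Big).
\]
There are at least $cR_k$ disjoint such annuli in $B_{r'R_k}\setminus B_{rR_k}$, and these bounds add up to $o(R_k^N)$. So one of the bounds is $o(R_k^{N-1})$. The minimality of $u_k$ gives $\mathfrak m(B_r)\le\sigma\Per(F';B_{r'})$. Letting $r'\downarrow r$, for almost every $r$, we see that $F$ minimizes perimeter. The choice $F'=F$ shows that $\mathfrak m=\sigma\Per(F;\cdot)$.

\medskip
\noindent\textbf{Step 3. Uniform convergence.} Suppose that $X_k\to X$ and $|u_k(R_kX_k)|\le s'<1$. Since $u_k$ is Lipschitz, $\J(u_k;B_1(R_kX_k))\ge c>0$. By \eqref{monotonicity}, $\mathfrak m(\overline B_r(X))\ge cr^{N-1}$ for all $r>0$, so $X\in\partial F$. Hence $0\in\partial F$, and the convergence in Step 1 is locally uniform away from $\partial F$.

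\medskip
\noindent\textbf{Step 4. The set $F$ is a half-space.} Only $N=8$ needs a proof, and we recall the classical one. A blow-down cone of $F$ is smooth outside the origin. By monotonicity, the first component $\nu_1$ of its inner normal is nonnegative. It solves the Jacobi equation $\Delta\nu_1+|\mathrm{II}|^2\nu_1=0$ on the link, which is a closed minimal hypersurface of the sphere and hence connected. Integration gives $|\mathrm{II}|^2\nu_1\equiv0$, so $\nu_1$ is constant. If $\nu_1>0$, then $\mathrm{II}=0$. If $\nu_1=0$, the cone is invariant along $e_1$, so its vertex cannot be an isolated singularity. In both cases the cone is a half-space, and so is $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:savin}]
By Lemmas \ref{lem:minimal} and \ref{lem:blowdown}, $u$ is an asymptotically flat local minimizer. Apply Proposition \ref{prop:flat}, and suppose that $t_0<t_1$. Then $I$ is bounded, and $u=\pm1$ outside a slab. The limit of the translates contains two disjoint heteroclinics, each of energy $\sigma$. Hence, with $D_k=\R\times(y_k+B'_r)$,
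\[
\liminf_{k\to\infty}\J(u;D_k)\ge2\sigma|B'_r|.
\]
On the other hand, replace $u$ by $\phi(x-t_0)$ in $D_k$, interpolating in a layer of width $2/(1-p_1)$ along $\partial D_k$. Minimality gives $\J(u;D_k)\le\sigma|B'_r|+Cr^{N-2}$. For large $r$ this is a contradiction. So $t_0=t_1$.
\end{proof}

\section{A phase transition with a catenoidal neck}\label{sec:neck}

The counterexample is modelled on the catenoid of $\R^4$, which lies in a slab. For the classical Allen--Cahn equation, the two ends of a catenoidal solution interact and diverge logarithmically \cite{AdPW}. When $I$ is bounded, the interaction has finite range, as in the free boundary problem studied in \cite{LWW2}. We fix the value of the solution at one point by adjusting a parameter, a device familiar from the construction of travelling waves \cite{BNS}.

\begin{proof}[Proof of Theorem \ref{thm:gibbons}(iii)]
It suffices to treat $N=4$. We construct a solution $u$ that is not a function of $x$ alone and equals $-1$ for $|x|\ge x_0$. Since $I$ is bounded, replacing $u$ by $\phi(x-t)$ in $\{x\ge x_0\}$, with $t$ large, then gives the required solution.

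We may set $W=0$ outside $[-1,1]$. Then $W(s)+\kappa s^2$ is convex for some $\kappa>0$. By convexity near the wells, the critical points of $W$ in $(-1,1)$ form a compact set. Fix $s_0\in(0,1)$ so close to $1$ that $W(s_0)$ is smaller than all the corresponding critical values, $W$ is convex and decreasing on $[s_0,1]$, and $\int_{s_0}^1W^{-1/2}\le1$. For $s\in[s_0,1)$ we then have $1-s\le\sqrt{W(s)}$, and therefore
\begin{equation}\label{steep}
-W'(s)\ge\frac{W(s)}{1-s}\ge\sqrt{W(s)}.
\end{equation}

\noindent\textbf{Step 1. A fixed point in a bounded cylinder.} Let $\tilde g$ be a smooth radial function on $\R^4$, with bounded and uniformly positive Hessian, that equals $g$ for $|p|\le p_1$. Put $\tilde A=\nabla\tilde g$. Given $\rho,\beta>0$, let
\[
D=\{|x|<\beta+|I|+\rho\}\times B'_\rho,\qquad U_b(X)=\phi(b-|x|)\quad\text{for }0\le b\le\beta.
\]
The function $U_b$ is a weak supersolution, equal to $-1$ on both bases of $D$. Let $\mathcal C\subset L^2(D)$ be the closed convex set of functions of $(|x|,|y|)$ with values in $[-1,1]$ that are nonincreasing in $|x|$ and nondecreasing in $|y|$. For $f\in\mathcal C$, convex minimization gives a unique solution of
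\[
-\Div\tilde A(\nabla z)+W'(z)+2\kappa z=2\kappa\min(f,U_b)\ \text{ in }D,\qquad z=U_b\ \text{ on }\partial D.
\]
This problem obeys the weak comparison principle. So $-1\le z\le U_b$, and $z$ depends only on $(|x|,|y|)$. For $c>0$, compare $z$ with its reflection across $\{x=c\}$ in $D\cap\{x>c\}$, and with its reflection across $\{y_1=c\}$ in $D\cap\{y_1>c\}$. The right-hand sides are ordered, and so are the boundary values because $-1\le z\le U_b$. It follows that $z\in\mathcal C$.

Let $b'$ be the point of $[0,\beta]$ nearest to $b+s_0-z(0)$. By uniqueness and elliptic estimates, $(f,b)\mapsto(z,b')$ is a continuous compact map of $\mathcal C\times[0,\beta]$ into itself. Schauder's theorem gives a fixed point. For it, $f=z\le U_b$, so
\begin{equation}\label{truncated}
\Div\tilde A(\nabla z)=W'(z).
\end{equation}
If $z(0)>s_0$, then $b=0$, which contradicts $z(0)\le U_0(0)=0$. So either $z(0)=s_0$, or $z(0)<s_0$ and $b=\beta$.

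For fixed $\rho$, the second case is impossible when $\beta$ is large. Otherwise let $\beta\to\infty$ and then $x\to\infty$, using $C^{1,\alpha}$ estimates up to the lateral boundary. We obtain a radial solution $w(r)$, $r=|y|$, of \eqref{truncated} in $B'_\rho$, with $w(0)\le s_0$ and $w(\rho)=1$. The quantity $H=w'\tilde g'(w')-\tilde g(w')-W(w)$ satisfies
\[
H'=-\frac2r\,w'\tilde g'(w')\le0,\qquad H(0)\le0\le H(\rho).
\]
Hence $w'\equiv0$, which is absurd.

\medskip
\noindent\textbf{Step 2. An entire solution.} Letting $\rho\to\infty$, we obtain a Lipschitz weak solution $u:\R^4\to[-1,1]$ of \eqref{truncated} with $u(0)=s_0$. It is nonincreasing in $|x|$ and nondecreasing in $|y|$. Lemma \ref{lem:touch} holds for $u$, with the same proof, for test functions of slope less than $p_1$. These are the only ones used in Proposition \ref{prop:modica}. Hence $|\nabla u|\le P(W(u))$, and $u$ is a solution in the sense of \eqref{VI}.

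The limit $U(x)=\lim_{|y|\to\infty}u(x,y)$ is an even one-dimensional solution with $U(0)\ge s_0$. As $x\to\infty$, it decreases to a critical point $s_1$ of $W$. Conservation of energy gives $W(s_1)=W(U(0))\le W(s_0)$. By the choice of $s_0$, we get $s_1=\pm1$ and $U(0)=1$.

If $s_1=-1$, then $|U'|=P(W(U))$ and the boundedness of $I$ give $U=-1$ for large $|x|$. Since $u\le U$ and $u(0)\ne U(0)$, the function $u$ is the solution we want. It remains to exclude $U\equiv1$, which we assume from now on.

\medskip
\noindent\textbf{Step 3. A dead core.} We claim that $u(Z)=1$ if $Z=(0,y)$ and $|y|$ is large. The function $\Phi$ extends continuously to $[-1,1]$. Fix a small $\eps>0$. For large $|y|$ we have $u>s_0$ and $\Phi(u)>\Phi(1)-\eps$ on $\overline B_1(Z)$. If $u(Z)<1$, the minimum $c$ of $\Phi(u)+\eps|X-Z|^2$ over this ball is attained at an interior point where $u<1$. There $\zeta=\phi(c-\eps|X-Z|^2)$ touches $u$ from below. The mirror image of Lemma \ref{lem:touch} gives, at that point,
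\[
|W'(u)|\le|\Div A(\nabla\zeta)|\le C\eps\big(\sqrt{W(u)}+|W'(u)|\big).
\]
For small $\eps$ this contradicts \eqref{steep}.

\medskip
\noindent\textbf{Step 4. Conservation of the flux.} By Step 3, $M=\int_{\R^3}T_{11}(0,y)\dd y$ is finite. For $x>0$ we have $\partial_xu\le0\le\partial_ru$. Integrating $\Div(Te_1)=0$ over $(0,t)\times B'_r$ therefore gives
\begin{equation}\label{flux}
\int_{B'_r}T_{11}(t,y)\dd y+4\pi r^2\int_0^t\gamma\,|\partial_xu|\,\partial_ru\dd x\le M\qquad\text{for all }t,r>0,
\end{equation}
and both terms are nonnegative.

The bound on the first term shows that $\lim_{x\to\infty}u(x,\cdot)$ is a solution in $\R^3$ with finite energy. By \eqref{monotonicity} its energy is zero. It equals $-1$, since its value at the origin is at most $s_0$. The same bound shows that $T_{11}\to0$ as $r\to\infty$, uniformly in $x$, because $T_{11}$ is uniformly continuous and radial in $y$. By \eqref{T}, there are then $r_1,c>0$ such that $|\partial_xu|\ge c$ wherever $r\ge r_1$ and $|u|\le\frac12$.

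Consider the height $h(r)=\int_0^\infty\min\big(1,(u(x,r)+\frac12)^+\big)\dd x$. It is finite for each $r$, because $u\to-1$ as $x\to\infty$. The bound on the second term of \eqref{flux} gives, for $r\ge r_1$,
\[
h(r)-h(r_1)\le\frac1c\int_{r_1}^\infty\!\!\int_0^\infty|\partial_xu|\,\partial_ru\dd x\dd r\le\frac M{4\pi cr_1}.
\]
But $U\equiv1$ implies $h(r)\to\infty$. This contradiction completes the proof.
\end{proof}

\begin{remark}\label{rem:laplace}
The three theorems also hold for bounded weak solutions of $\Delta u=W'(u)$, with the Neumann condition in cylinders. Such solutions are Lipschitz continuous. In the proofs, drop the gradient constraint, take $g(p)=|p|^2/2$ and $P(E)=q(E)=\sqrt{2E}$, replace the eigenvalue $1+W(u)-\gamma$ by $W(u)-|\nabla u|^2/2$, and replace the remaining factors $\gamma$ and $1+E$ by $1$. The interpolations can then be made in layers of width $1$.
\end{remark}

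\end{document}
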